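\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\angles}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Sharp well-posedness for a Whitham--Boussinesq system]
{Sharp well-posedness and blow-up for a dispersive system of the Whitham--Boussinesq type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

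\begin{abstract}
We study the Whitham--Boussinesq system of Dinvay, Dutykh and Kalisch with data in $H^s\times H^{s+1/2}$. In one dimension it is locally well-posed if and only if $s\ge-1/4$. In two dimensions it is locally well-posed with a uniformly continuous flow if and only if $s\ge1/8$. The ranges known before were $s>-1/10$ and $s>1/4$. We also construct smooth compactly supported data in one dimension whose solutions blow up in finite time. Hence the smallness assumption in the known global existence theorem cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{1,2\}$. The subject of this paper is the system
\begin{equation}\label{wb}
\left\{
\begin{aligned}
\partial_t\eta+\nabla\cdot v&=-K^2\nabla\cdot(\eta v),\\
\partial_tv+K^2\nabla\eta&=-K^2\nabla(|v|^2/2)
\end{aligned}
\right.
\end{equation}
on $\R^{d+1}$, where
\[
K=\sqrt{\tanh|D|/|D|},\qquad D=-i\nabla .
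\]
It models gravity waves on a fluid layer. The surface elevation $\eta$ is real valued, and the velocity $v$ takes values in $\R^d$ and is curl free. The data $(\eta_0,v_0)$ are taken from
\[
X^s=\bigl\{(\eta,v)\in H^s(\R^d)\times(H^{s+1/2}(\R^d))^d:\ v\text{ is curl free}\bigr\}.
\]
The system conserves the Hamiltonian $\frac12\int(\eta^2+|K^{-1}v|^2+\eta|v|^2)\,dx$, so $X^0$ is the energy space. We call data and solutions \emph{smooth} if they take values in $\bigcap_sX^s$.

System \eqref{wb} was proposed in one dimension by Dinvay, Dutykh and Kalisch \cite{DDK}, and first solved locally by Dinvay \cite{D}. The work closest to ours is that of Dinvay, Selberg and Tesfahun \cite{DST}. By means of frequency localized Strichartz estimates they proved local well-posedness in $X^s$ for $s>-1/10$ when $d=1$ and for $s>1/4$ when $d=2$. For $d=1$ and $s\ge0$ they also proved global existence for data that are small in $X^0$. They asked whether $-1/10$ can be lowered to $-1/8$. This value, like $1/4$ in two dimensions, corresponds to the full Strichartz gain of $d/8$ derivatives.

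Later work on this and related systems concerns the lifespan in terms of the physical parameters \cite{Tes,Pau,Eme,PSTT,KT}, surface tension \cite{D2}, and a shallow water variant \cite{DK}. To our knowledge the two thresholds of \cite{DST} have not been improved, and it was not known whether large solutions of \eqref{wb} are global.

Our first two results go below the Strichartz thresholds in both dimensions.

\begin{theorem}[Local existence in 1d]\label{thm1}
Let $d=1$, $s\ge-1/4$ and $R>0$. For some $T=T(s,R)>0$, all data of norm at most $R$ in $X^s$ give rise to solutions of \eqref{wb} in $C([0,T];X^s)$ that depend continuously on the data. If $s>-1/4$, the solution is unique in a Bourgain space and the flow map is real analytic. If $s=-1/4$, the flow map is the unique continuous extension of the flow on smooth data.
\end{theorem}

\begin{theorem}[Local existence in 2d]\label{thm2}
Let $d=2$, $s\ge1/8$ and $R>0$. For some $T=T(s,R)>0$, all data of norm at most $R$ in $X^s$ give rise to solutions of \eqref{wb} in $C([0,T];X^s)$. The solution is unique in a Bourgain space, and the flow map is Lipschitz and real analytic.
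\end{theorem}

Neither range can be enlarged.

\begin{theorem}[Ill-posedness]\label{thm3}
\leavevmode
\begin{enumerate}
\item[(i)] Let $d=1$ and $s<-1/4$, or $d=2$ and $s<0$. There are times $t_n\to0$ and smooth solutions $U_n$ on $[0,t_n]$ with $\norm{U_n(0)}_{X^s}\to0$ and $\norm{U_n(t_n)}_{X^s}\to\infty$.
\item[(ii)] Let $d=2$, $s<1/8$ and $R,T>0$. There are smooth solutions $U_n,U_n'$ on $[0,T]$, with data of norm at most $R$ in $X^s$, such that
\[
\norm{U_n(0)-U_n'(0)}_{X^s}\to0,\qquad
\inf_n\sup_{0\le t\le T}\norm{U_n(t)-U_n'(t)}_{X^s}>0 .
\]
\end{enumerate}
\end{theorem}

The last result shows that the global theorem of \cite{DST} fails for large data, at every level of regularity.

\begin{theorem}[Blow-up in 1d]\label{thm4}
There are $\eta_0,v_0\in C_0^\infty(\R)$ for which the smooth solution of \eqref{wb} has a finite lifespan $t_*$. As $\tau=t_*-t$ tends to zero,
\[
\tau^2\eta(t,\tau^2y)\to-\frac{8}{1+4y^2},\qquad
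\tau v(t,\tau^2y)\to-\frac{16y}{1+4y^2}
\]
uniformly in $y$, and $\norm{\eta(t)}_{H^s}\to\infty$ for every $s>-1/2$.
\end{theorem}

\begin{remark}
In two dimensions, sharpness is meant in the sense of uniform continuity. We do not decide whether a merely continuous flow exists for some $0\le s<1/8$. Global existence for small data is also left open when $d=2$, and when $d=1$ and $s<0$. The data of Theorem \ref{thm4} are far from the physical regime; in particular they violate the condition $1+\eta_0>0$.
\end{remark}

Both thresholds come from one mechanism. There are no three-wave resonances at high frequency, so quadratic interactions are weaker than Strichartz estimates alone suggest. However, a wave packet of frequency $N$, width $1/M$ and unit $H^s$-norm drives a slowly varying mean flow of size about $N^{-1/2-2s}M^{d-1}$, which acts back as a potential. In one dimension this gives $s=-1/4$. In two dimensions the packet keeps its shape for unit time when $M\lesssim N^{3/4}$, and this gives $s=1/8$.

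The usual Bourgain norm does not control the mean flow well enough in two dimensions. We therefore add a norm that measures, in $L^\infty_x$, how far a function is from solving the linear equation. At $s=-1/4$ in one dimension the potential is logarithmically large, and the contraction argument breaks down. There we show that the mean flow generated by very high frequencies is determined by the data up to a small error. This leads to a log-Lipschitz estimate for differences.

We draw on several known ideas. The use of non-resonance goes back to normal forms \cite{Sh} and to Bourgain \cite{B}. Energy estimates are combined with Bourgain norms in a spirit similar to \cite{MV}. Theorem \ref{thm3} uses high-to-low frequency transfer as in \cite{BT,IO} and the small dispersion argument of \cite{CCT}. The blow-up profile is an explicit solution of the infinite depth system, found by a pole ansatz of the kind familiar from \cite{CLM}. We transfer it to finite depth by writing the linearized operator as a compact perturbation of a dissipative one, as in \cite{MRRS,Kim,GLM}.

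\section{Diagonalization and frequency decomposition}

Set
\[
\RR=\nabla/|D|,\qquad\omega(\xi)=|\xi|K(\xi),\qquad S(t)=e^{-it\omega(D)},\qquad\LL=\partial_t+i\omega(D).
\]
As a function of $r=|\xi|$, the symbol $\omega$ satisfies $\omega'\sim\angles r^{-1/2}$ and $-\omega''\sim r\angles r^{-5/2}$; see \cite[Lemma 8]{DST}. For complex valued $f$ put $\eta_f=\re f$ and $v_f=K\RR\im f$. Then $f\mapsto(\eta_f,v_f)$ is a real linear isomorphism from $H^s$ onto $X^s$. The pair $(\eta_u,v_u)$ solves \eqref{wb} exactly when
\begin{equation}\label{eq}
\LL u=B(u,u),
\end{equation}
where $B$ is the symmetric real bilinear map given by
\[
2B(f,g)=-K^2\nabla\cdot(\eta_fv_g+\eta_gv_f)-i\omega(D)(v_f\cdot v_g).
\]
We prove Theorems \ref{thm1}--\ref{thm3} in terms of $u$. The map $B$ is bounded on $H^k$ for $k\ge2$. By the tame product estimate, a smooth solution continues as long as $(\eta,v)$ stays bounded in $L^\infty$.

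Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The letters $\lambda,\mu,\nu$ denote dyadic numbers $\ge1$. Let $P_1=\chi(|D|)$, let $P_\lambda=\chi(|D|/\lambda)-\chi(2|D|/\lambda)$ for $\lambda>1$, and let $f_\lambda=P_\lambda f$. We write $f_{\sim\lambda}$ for a sum of boundedly many pieces $f_{\lambda'}$ with $\lambda'\sim\lambda$. The phrase ``frequency $\sim\lambda$'' means $\angles\xi\sim\lambda$. Finally, $f^\pm$ stands for $f$ or $\bar f$.

The map $B$ is a finite sum of terms $m_0(D)\bigl(m_1(D)f^\pm\,m_2(D)g^\pm\bigr)$ with
\[
|m_0(\xi_1+\xi_2)m_1(\xi_1)m_2(\xi_2)|\lesssim\min(\angles{\xi_1},\angles{\xi_2})^{-1/2}.
\]
Each $m_j$ is a symbol away from the origin, and $P_1m_0(D)$ has an integrable kernel. Hence
\begin{equation}\label{prod}
\norm{P_\lambda B(f_{\lambda_1},g_{\lambda_2})}_{L^r}\lesssim\min(\lambda_1,\lambda_2)^{-1/2}\norm{f_{\lambda_1}}_{L^{r_1}}\norm{g_{\lambda_2}}_{L^{r_2}}
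\end{equation}
for $r_1,r_2\ge2$ and $1/r=1/r_1+1/r_2$. When $\lambda_j=1$, the corresponding norm on the right is to be read as the $L^2$-norm. This makes no difference in what follows.

We split $B=G+Q$, where
\[
Q(f,g)=\sum_\nu\sum_{\mu\le\nu/32}P_\mu B(f_\nu,g)
\]
contains the interactions of two high frequencies with a low output. In each of its terms $g$ can be replaced by $g_{\sim\nu}$. The piece $P_\lambda G(f,g)$ is a sum of terms $P_\lambda B(f_\mu,g_{\sim\lambda})$ and $P_\lambda B(g_\mu,f_{\sim\lambda})$ with $\mu\lesssim\lambda$. For $d=1$, \eqref{prod} and Bernstein's inequality give
\begin{equation}\label{crit}
\norm{P_\mu G(f,g)}_{L^2}+\sum_{\nu\ge32\mu}\norm{P_\mu B(f_\nu,g)}_{L^2}\lesssim\mu^{1/2}\norm f_{H^{-1/4}}\norm g_{H^{-1/4}} .
\end{equation}
In particular $B$ is continuous from $H^{-1/4}\times H^{-1/4}$ to $H^{-1}$.

\section{Function spaces, linear and trilinear estimates}

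\subsection{Function spaces and linear estimates}
Let
\[
\norm f_{X^{s,c}}=\norm{\angles\xi^s\angles{\tau+\omega(\xi)}^c\widetilde f(\tau,\xi)}_{L^2_{\tau,\xi}},\qquad\norm f_c=\norm f_{X^{0,c}} .
\]
The quantity $|\tau+\omega(\xi)|$ is called the modulation. In mixed norms $L^qL^r$ the time variable comes first, and $L^q_T$ refers to the interval $[0,T]$. For a small $\eps>0$ put
\[
b=\tfrac12+\eps,\qquad a=\tfrac12-2\eps,\qquad\norm f_W=\norm f_{L^\infty L^2}+\norm f_a .
\]
For $0<T\le1$ define
\[
\EE_T(u_0,F)(t)=\chi(t)\Bigl(S(t)u_0+\int_0^tS(t-t')1_{[0,T]}(t')F(t')\,dt'\Bigr).
\]
We use the following standard facts \cite[Section 2.6]{Tao}. We have $X^{0,b}\subset C(\R;L^2)$, and $X^{0,a}\subset L^qL^2$ for $2\le q\le1/(2\eps)$. Multiplication by the indicator of a time interval is uniformly bounded on $X^{0,c}$ for $|c|<1/2$. Moreover,
\begin{equation}\label{lin}
\norm{\EE_T(u_0,F)}_b\lesssim\norm{u_0}_{L^2}+T^\eps\norm F_{-a},\qquad
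\norm{\EE_T(0,F)}_W\lesssim\norm F_{L^1_TL^2}.
\end{equation}
The second bound follows from Minkowski's inequality, since $\chi1_{[t',\infty)}$ is bounded in $H^a(\R)$. Note that $\LL\EE_T(u_0,F)$ equals $1_{[0,T]}F$ plus a \emph{cutoff term} containing $\chi'$. Each dyadic piece of the cutoff term is bounded in $L^\infty L^2$ by the $L^\infty_TL^2$-norm of the same piece of $\EE_T(u_0,F)$.

From \cite[Lemma 10]{DST} we take the Strichartz estimates
\begin{equation}\label{str}
\begin{aligned}
\norm{f_\lambda}_{L^4L^\infty}&\lesssim\lambda^{3/8}\norm{f_\lambda}_b&&(d=1),\\
\norm{f_\lambda}_{L^qL^r}&\lesssim\lambda^{3/(2q)}\norm{f_\lambda}_b&&(d=2,\ \tfrac1q+\tfrac1r=\tfrac12,\ 2<q<\infty).
\end{aligned}
\end{equation}
For $d=1$ that paper uses the odd extension of $\omega$, so one treats positive and negative frequencies separately. For $\lambda=1$ the estimates follow from Bernstein's inequality.

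\subsection{Splitting by modulation}
Fix a small constant $c_0$ and a large constant $C_0$. Let $f$ have frequency $\sim\mu$. If $\mu\ge C_0$, define $f^\flat$ by applying to $f$ the multiplier $\chi\bigl((\tau+\omega(\xi))/(c_0\mu^{1/2})\bigr)$. If $\mu<C_0$, put $f^\flat=f$. In both cases let $f^\sharp=f-f^\flat$.

\begin{lemma}\label{sharp}
We have $\norm{f^\sharp}_{L^2L^2}\lesssim\mu^{-1/4+\eps}\norm f_a$. Moreover $f^\sharp=k_\mu*\LL f$, a space-time convolution with $\norm{k_\mu}_{L^1(\R^{d+1})}\lesssim\mu^{-1/2}$.
\end{lemma}

\begin{proof}
The first claim is immediate from the definition. For the second we may assume $\mu\ge C_0$. Let $\widehat k(\tau)=(1-\chi(\tau))/(i\tau)$, so that $k$ is bounded and rapidly decreasing. Let $\phi$ be a smooth annular cutoff such that $\phi(\xi/\mu)=1$ on the frequency support of $f$. Then
\[
k_\mu(t,\cdot)=k(c_0\mu^{1/2}t)\,\mathcal F^{-1}\bigl(e^{-it\omega(\xi)}\phi(\xi/\mu)\bigr).
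\]
The $L^1_x$-norm of the last factor is at most a constant times $\norm{e^{-it\omega(\mu\cdot)}\phi}_{H^2}\lesssim\angles{\mu^{1/2}t}^2$. It remains to integrate in $t$.
\end{proof}

\begin{lemma}\label{flat}
Let $f$ have frequency $\sim\mu$, and let $g,h$ have frequencies $\gtrsim\mu$. With $\gamma=3d/8-1/4+4\eps$,
\[
\Bigl|\iint(f^\flat)^\pm g^\pm h^\pm\,dx\,dt\Bigr|\lesssim\mu^\gamma\norm f_a\norm g_a\norm h_a .
\]
\end{lemma}

\begin{proof}
Take $q=4$ if $d=1$, and $1/q=1/2-2\eps$ if $d=2$. Define $\tilde q$ by $1/q+1/\tilde q=1/2$. If $\mu<C_0$, use H\"older's inequality in $L^qL^\infty\times L^2L^2\times L^{\tilde q}L^2$ and Bernstein's inequality.

Let $\mu\ge C_0$. Suppose that three frequencies with sum zero have moduli $1\le r_1\le r_2\le r_3$. Then $r_3\le r_1+r_2$. Since $\omega$ is increasing and concave,
\[
|{\pm\omega(r_1)\pm\omega(r_2)\pm\omega(r_3)}|\ge2\omega(r_1)-\omega(2r_1)\ge\bigl(2\sqrt{\tanh1}-\sqrt2\bigr)r_1^{1/2},
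\]
and the constant is positive. For $c_0$ small, one of $g,h$ must therefore have modulation $\gtrsim\mu^{1/2}$. We put this factor in $L^2L^2$, which gains $\mu^{-1/4+\eps}$, and the other one in $L^{\tilde q}L^2$. Finally, \eqref{str} and Bernstein's inequality give
\[
\norm{f^\flat}_{L^qL^\infty}\lesssim\mu^{3d/8+\eps}\norm{f^\flat}_b\lesssim\mu^{3d/8+5\eps/2}\norm f_a .\qedhere
\]
\end{proof}

\begin{lemma}\label{bil}
Let $d=1$, and let $g,h$ have frequencies $\sim\lambda$ and $\sim\nu$. Then
\begin{equation}\label{bil1}
\norm{gh}_{L^2L^2}\lesssim\lambda^{\beta+3\eps}\norm g_a\norm h_a,
\end{equation}
with $\beta=3/8$ in general and $\beta=1/4$ if $\nu\gg\lambda$. If $\nu\sim\lambda$ and $f$ has frequency $\sim\mu\lesssim\lambda$, then
\begin{equation}\label{tri}
\Bigl|\iint f^\pm g^\pm h^\pm\,dx\,dt\Bigr|\lesssim\mu^{-1/4}\lambda^{3/8+4\eps}\norm f_a\norm g_a\norm h_a .
\end{equation}
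\end{lemma}

\begin{proof}
We first show that $\norm{gh}_{L^2L^2}\lesssim\lambda^\beta\norm g_b\norm h_b$. For $\beta=3/8$ this follows from \eqref{str}. If $\nu\gg\lambda$, then $|\omega'(\xi_1)-\omega'(\xi_2)|\gtrsim\lambda^{-1/2}$ on the supports. Plancherel's theorem and the change of variables $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\omega(\xi_1)+\omega(\xi_2))$ give the bound with $\beta=1/4$ for free waves, and hence in $X^{0,b}$.

Bernstein's inequality also gives $\norm{gh}_{L^2L^2}\lesssim\lambda^{1/2}\norm g_{1/4}\norm h_{1/4}$. Interpolation yields \eqref{bil1}. For \eqref{tri}, apply Lemma \ref{flat} to $f^\flat$, and apply Lemma \ref{sharp} and \eqref{bil1} to $f^\sharp$.
\end{proof}

The norms $\norm\cdot_a$ depend only on the modulus of the Fourier transform. Lemma \ref{flat} and \eqref{tri} therefore remain true when a bounded function of the spatial frequencies is inserted in the trilinear form.

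\section{Proof of Theorem \ref{thm2}, and of Theorem \ref{thm1} for $s>-1/4$}\label{contraction}

Put $s_0=1/8$ if $d=2$, and fix any $s_0\in(-1/4,0)$ if $d=1$. Let $s\ge s_0$, and take $\eps$ small depending on $s_0$. Define
\[
\norm F_Y=\sum_\mu\mu^{-1}\norm{F_\mu}_{L^{4/3}L^\infty},\qquad
\norm f_{Z^s}=\norm f_{X^{s,b}}+\norm{\LL f}_Y,
\]
where the elements of $Z^s$ are supported in $|t|\le2$.

\begin{lemma}\label{main}
For $0<T\le1$,
\begin{align}
\norm{1_{[0,T]}B(f,g)}_Y&\lesssim T^{1/12}\norm f_{X^{s_0,b}}\norm g_{X^{s_0,b}},\label{Y}\\
\norm{B(f,g)}_{X^{s,-a}}&\lesssim\norm f_{Z^{s_0}}\norm g_{X^{s,b}}+\norm g_{Z^{s_0}}\norm f_{X^{s,b}} .\label{X}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{Y}]
By H\"older's inequality it suffices to prove the bound without the factor $T^{1/12}$ and with $L^{3/2}_T$ in place of $L^{4/3}$. We list the contributions of a term $P_\lambda B(f_\mu,g_{\sim\lambda})$ of $G$ and of a term $P_\mu B(f_\nu,g_{\sim\nu})$ of $Q$. In each case we omit the $X^{s_0,b}$-norms of the two factors.

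If $d=1$, then \eqref{prod} and Bernstein's inequality give $\mu^{-s_0}\lambda^{-1/2-s_0}$ and $\nu^{-1/2-2s_0}$, respectively. Both are summable, because $-1/4<s_0<0$.

If $d=2$, then $\norm{f_\lambda}_{L^3L^6}\lesssim\lambda^{1/2}\norm{f_\lambda}_b$ and $\norm{f_\lambda}_{L^3L^\infty}\lesssim\lambda^{5/6}\norm{f_\lambda}_b$. The term of $G$ contributes $\mu^{5/24}\lambda^{-7/24}$, which is summable over $\mu\lesssim\lambda$. In the term of $Q$ we put both factors in $L^\infty L^2$, or both in $L^3L^6$, and apply Bernstein's inequality to the output. This gives
\[
\mu^{-1}\nu^{-3/4}\min(\mu^2,\mu^{2/3}\nu)=\min\bigl(\mu\nu^{-3/4},(\mu\nu^{-3/4})^{-1/3}\bigr).
\]
The sum over $\mu$ is bounded uniformly in $\nu$, and we sum over $\nu$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of \eqref{X}]
For the terms of $G$, Lemmas \ref{flat} and \ref{sharp} give
\begin{align}
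\norm{P_\lambda B(f_\mu^\flat,g_{\sim\lambda})}_{-a}&\lesssim\mu^{\gamma-1/2}\norm{f_\mu}_a\norm{g_{\sim\lambda}}_a,\label{Gflat}\\
\norm{P_\lambda B(f_\mu^\sharp,g_{\sim\lambda})}_{L^pL^2}&\lesssim\mu^{-1}\norm{\LL f_\mu}_{L^pL^\infty}\norm{g_{\sim\lambda}}_{L^\infty L^2}\qquad(1\le p\le\infty).\label{Gsharp}
\end{align}
We have $\gamma-1/2<s_0$ and $L^{4/3}L^2\subset X^{0,-a}$. Summing over $\mu$, and then in $\ell^2$ over $\lambda$, we obtain the required bound.

We test a term $P_\mu B(f_\nu,g_{\sim\nu})$ of $Q$ against $h_\mu=h_\mu^\flat+h_\mu^\sharp\in X^{0,a}$. Lemmas \ref{flat} and \ref{sharp} show that
\[
\norm{P_\mu B(f_\nu,g_{\sim\nu})}_{-a}\lesssim\nu^{-1/2}\bigl(\mu^\gamma+\mu^{-1/4+\eps}\Theta\bigr)\norm{f_\nu}_b\norm{g_{\sim\nu}}_b .
\]
Here $\Theta$ is the constant in the $L^2L^2$ bound for the projected product. For $d=1$, Bernstein's inequality gives $\Theta=\mu^{1/2}$. For $d=2$, Bernstein's inequality and the $L^4L^4$ estimate give $\Theta=\min(\mu,\nu^{3/4})\le\mu^{1/4}\nu^{9/16}$.

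Including the Sobolev weights $\mu^s\nu^{-s-s_0}$, the coefficient is $O(\nu^{\eps-1/4-s_0})$ for $d=1$ and $O(\nu^{\eps-1/16})$ for $d=2$. This is summable over $\mu\le\nu$.
\end{proof}

Since $s_0>d/2-1$, Bernstein's inequality bounds the $Y$-norm of a cutoff term by the $X^{s_0,b}$-norm of the function. Thus \eqref{lin} and Lemma \ref{main} yield
\[
\norm{\EE_T(u_0,B(f,g))}_{Z^s}\lesssim\norm{u_0}_{H^s}+T^\eps\bigl(\norm f_{Z^{s_0}}\norm g_{Z^s}+\norm g_{Z^{s_0}}\norm f_{Z^s}\bigr).
\]
Consequently $u\mapsto\EE_T(u_0,B(u,u))$ is a contraction on a ball of $Z^s$ when $T=T(s,R)$ is small. Its fixed point solves \eqref{eq} on $[0,T]$. It is Lipschitz in $u_0$, and real analytic by the implicit function theorem.

Next let $u$ be any solution on $[0,T]$ that is the restriction of a function in $X^{s,b}$. The functions $1_{[0,T']}B(u,u)=1_{[0,T']}\LL u$ are bounded in $X^{s,b-1}$ uniformly in $T'\le T$, and by \eqref{Y} they are also bounded in $Y$. Hence the extensions $\EE_{T'}(u_0,B(u,u))$ of $u$ are fixed points and are uniformly bounded in $Z^s$. Two such solutions with the same data therefore agree for a short time, and by iteration on $[0,T]$. This proves Theorem \ref{thm2}, and Theorem \ref{thm1} for $s>-1/4$.

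\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] A smooth solution continues as long as its $H^{s_0}$-norm is bounded.
\item[(b)] Let $d=2$ and $T>0$. Let $\tilde u^N$ be smooth and bounded in $L^\infty_TH^{1/8}$, and suppose that $\LL\tilde u^N-B(\tilde u^N,\tilde u^N)\to0$ in that space. Let $u_0^N$ be smooth data with $u_0^N-\tilde u^N(0)\to0$ in $H^{1/8}$. Then for large $N$ the solutions $u^N$ exist on $[0,T]$, and $u^N-\tilde u^N\to0$ in $L^\infty_TH^{1/8}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) holds because the estimate above is linear in the $Z^s$-norm. For (b), note that $\norm{\EE_{T'}(0,F)}_{Z^{1/8}}\lesssim\norm F_{L^\infty_{T'}H^{1/8}}$ by \eqref{lin} and Bernstein's inequality. So the contraction argument allows a forcing term, with Lipschitz dependence on it. Apply this on finitely many intervals whose length is independent of $N$.
\end{proof}

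\section{Proof of Theorem \ref{thm1} for $s=-1/4$}\label{endpoint}

In this section $d=1$, and we fix
\[
\kappa=10^{-2},\qquad\alpha=\tfrac12+\kappa,\qquad\eps=10^{-4},\qquad\delta=\eps^3 .
\]
The letter $\vartheta$ denotes a small positive absolute constant.

Let $u$ be a smooth solution on $[0,T]$, where $T\le1$. We identify it with its extension $\EE_T(u_0,B(u,u))$ and put $u^0=\chi(t)S(t)u_0$. For $\nu\ge32$ let
\[
r_\nu(u)=B(u_\nu,u)-B(u^0_\nu,u^0),\qquad
\norm F_{(\nu)}=\sup_{0\le t\le T}\ \sup_{|\zeta|\le\min(2\nu^\alpha,\nu/16)}|\widehat F(t,\zeta)| .
\]
Thus $\norm{r_\nu(u)}_{(\nu)}$ measures how far the low frequency output of $u_\nu$ is from that of the free wave.

Let $u'$ be a second smooth solution. We write $w=u-u'$, and $[\Phi]=\Phi(u)-\Phi(u')$ for any expression $\Phi$. Define
\begin{gather*}
\Delta=\Delta_T(u,u')=\norm{w(0)}_{H^{-1/4}}+\sup_\lambda\lambda^{-1/4-\delta}\norm{w_\lambda}_W+\sup_\nu\nu^{\eps/8}\norm{[r_\nu]}_{(\nu)},\\
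\mathcal A_T(u)=\Delta_T(u,0)+\norm u_{L^\infty_TH^{-1/4}},\qquad
\rho(t)=\sup_\lambda\lambda^{-1/4-\delta}\norm{w_\lambda(t)}_{L^2}.
\end{gather*}
Finally let $\Psi(\rho)=\rho\log(e+1/\rho)$, which is an increasing function.

\begin{lemma}\label{key}
Assume that $\mathcal A_T(u),\mathcal A_T(u')\le A$. Then, for $0\le t\le T$,
\begin{gather}
\norm{[r_\nu]}_{(\nu)}\le C_A\min(T\nu,\nu^{-\eps/4})\Delta,\label{k1}\\
\lambda^{-1/2}\bigl|\norm{u_\lambda(t)}_{L^2}^2-\norm{u_\lambda(0)}_{L^2}^2\bigr|\le C_A\min(T\lambda,\lambda^{-\eps/4}),\label{k2}\\
\Delta\le C\norm{w(0)}_{H^{-1/4}}+C_AT^\vartheta\Delta+C_A\int_0^T\Psi(\rho(t'))\,dt',\label{k3}
\end{gather}
where $C$ does not depend on $A$.
\end{lemma}

\subsection{Proof of Lemma \ref{key}}
Implicit constants may depend on $A$. We abbreviate $G=G(u,u)$ and $Q=Q(u,u)$. Taking $u'=0$, every bound for a difference gives the same bound for a single solution, with $\Delta$ replaced by $1$.

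\subsubsection*{Step 1: bounds at a fixed time}
For $\mu\le\nu/32$,
\[
\norm{\mathcal FP_\mu B(f_\nu,g)}_{L^\infty}\lesssim\nu^{-1/2}\norm{f_\nu}_{L^2}\norm{g_{\sim\nu}}_{L^2}.
\]
Apply this to the free waves, sum by the Cauchy--Schwarz inequality, and use the last term of $\Delta$. For $0\le t\le T$ we obtain
\begin{equation}\label{far}
\sum_{\nu\ge32\mu,\ \nu^\alpha\ge\mu}\norm{\mathcal FP_\mu[B(u_\nu,u)](t)}_{L^\infty}\lesssim\Delta .
\end{equation}
All other terms of $P_\mu[G]$ and $P_\mu[Q]$ involve only frequencies $\lesssim\mu^2$. Since $\norm{P_{\lesssim\lambda}w}_{H^{-1/4}}\lesssim\lambda^\delta\Delta$, estimate \eqref{crit} gives
\begin{equation}\label{fixed}
\norm{P_\mu[Q]}_{L^\infty_TL^2}+\norm{\LL w_\mu}_{L^\infty L^2}\lesssim\mu^{1/2+2\delta}\Delta .
\end{equation}
By Duhamel's formula, $\norm{[u_\mu-u^0_\mu]}_{L^\infty_TL^2}\lesssim T\mu^{1/2+2\delta}\Delta$. This proves \eqref{k1} and \eqref{k2} with the first entry of each minimum. In particular both estimates hold for bounded frequencies.

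\subsubsection*{Step 2: the term $G$}
The expression $P_\lambda[G]$ is a sum of terms $P_\lambda B(f_\mu,g_{\sim\lambda})$, where one of $f,g$ is $w$ and the other is $u$ or $u'$. We have $\gamma-1/2+1/4+\delta<0$. So by \eqref{Gflat} the parts containing $f_\mu^\flat$ have total $X^{0,-a}$-norm $O(\lambda^{1/4+\delta}\Delta)$. To the parts containing $f_\mu^\sharp$ we apply \eqref{Gsharp}, Bernstein's inequality and \eqref{fixed}. Altogether
\begin{equation}\label{Gbound}
\norm{P_\lambda[G]}_{-a}\lesssim\lambda^{1/4+3\delta}\Delta .
\end{equation}

\subsubsection*{Step 3: the term $Q$}
Let $z=\EE_T(0,Q)$. We claim that
\begin{equation}\label{zbound}
\norm{[z_\mu]}_W\lesssim\min(T\mu,\mu^{1/4-\eps/2})\Delta .
\end{equation}
The first bound follows from \eqref{lin} and \eqref{fixed}.

For the second, consider $F=P_\mu B(f_\nu,g)$ with $\mu\le\nu/32$, and put $\ell=\nu^{-1/2}\norm{f_\nu}_W\norm{g_{\sim\nu}}_W$. Then $\norm F_{L^\infty L^2}\lesssim\mu^{1/2}\ell$. By Lemma \ref{flat} and duality, $\norm{F^\flat}_{-a}\lesssim\mu^{1/8+4\eps}\ell$. Since $F^\sharp=\LL(k_\mu*F)$, the Duhamel integral of $F^\sharp$ reduces to boundary terms, and so $\norm{\EE_T(0,F^\sharp)}_{L^\infty L^2}\lesssim\ell$. We also have $\norm{\EE_T(0,F^\sharp)}_1\lesssim\mu^{1/2}\ell$. Interpolating, we get $\norm{\EE_T(0,F^\sharp)}_a\lesssim\mu^{a/2}\ell$. Therefore
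\begin{equation}\label{Qterm}
\norm{\EE_T(0,P_\mu B(f_\nu,g))}_W\lesssim\mu^{1/4-\eps}\nu^{-1/2}\norm{f_\nu}_W\norm{g_{\sim\nu}}_W .
\end{equation}

For $\nu\le\mu^{8/\eps}$ we apply \eqref{Qterm} to the solutions. The sum is $O(\mu^{1/4-\eps+16\delta/\eps}\Delta)$, which is acceptable. For $\nu>\mu^{8/\eps}$ we write $B(u_\nu,u)=B(u_\nu^0,u^0)+r_\nu$. By \eqref{Qterm} and the Cauchy--Schwarz inequality, the free waves contribute $O(\mu^{1/4-\eps}\Delta)$. By \eqref{lin}, the remainders contribute at most a constant times $\mu^{1/2}\sum_\nu\nu^{-\eps/8}\Delta\lesssim\Delta$. This proves \eqref{zbound}.

\subsubsection*{Step 4: an almost conservation law}
Let $\nu$ be large and $|\zeta|\le2\nu^\alpha$. Let $m$ be supported in $|\xi|\sim\nu$, with $|m|+\nu|m'|\lesssim\nu^{-1/2}$. Put
\[
\Gamma(f,g)=\int m(\xi)\widehat f(\xi+\zeta)\overline{\widehat g(\xi)}\,d\xi .
\]
We claim that, for $0\le t_0\le T$,
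\begin{equation}\label{cons}
\bigl|[\Gamma(u,u)-\Gamma(u^0,u^0)](t_0)\bigr|\lesssim\nu^{-\eps/4}\Delta .
\end{equation}

Define $\Gamma_t(f,g)=\Gamma(S(t_0-t)f,S(t_0-t)g)$. Its symbol is
\[
m_t(\xi)=m(\xi)e^{i(t-t_0)(\omega(\xi+\zeta)-\omega(\xi))},
\]
and it satisfies
\begin{equation}\label{mt}
|\partial_t^j\partial_\xi^km_t|\lesssim\nu^{-1/2-k+2\kappa}\qquad(j,k\in\{0,1\}).
\end{equation}
The function $y=u-z$ solves $\LL y=G$ on $[0,T]$ with $y(0)=u_0$. Hence
\[
\Gamma(y,y)(t_0)-\Gamma(u^0,u^0)(t_0)=\int_0^{t_0}\bigl(\Gamma_t(G,y)+\Gamma_t(y,G)\bigr)\,dt .
\]
In terms of $S(-t)f$ and $S(-t)g$, the form $\Gamma_t(f,g)$ is independent of time and has norm $O(\nu^{-1/2})$. Thus
\[
\Bigl|\int_0^{t_0}\Gamma_t(G,z)\,dt\Bigr|\lesssim\nu^{-1/2}\norm{G_{\sim\nu}}_{-a}\norm{z_{\sim\nu}}_a .
\]
By \eqref{Gbound} and \eqref{zbound}, we may replace $y$ by $u$ on both sides of the identity. For differences, the error is $O(\nu^{3\delta-\eps/2}\Delta)$.

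It remains to estimate $\int_0^{t_0}(\Gamma_t(G,u)+\Gamma_t(u,G))\,dt$. At output frequencies $\sim\nu$, the expression $G$ is the sum of $2B(u_\mu,u)$ over $\mu\ll\nu$ and of terms in which all frequencies are $\sim\nu$. The latter have symbols $O(\nu^{-1/2})$. In the former, the output frequency $\xi$ and the high input frequency $\xi'$ have the same sign, and $\omega(\xi)K(\xi')=1+O(\mu/\nu)$. The definition of $B$ then gives
\[
2B(u_\mu,u)=-i\sgn(D)(Vu)+\text{bilinear terms with symbols }O(\nu^{-1/2}),
\]
where $V=v_{u_\mu}$. The function $V$ is real. A change of variables therefore shows that the two contributions of the leading term add up to a constant times
\[
\iint\sgn\xi\,\bigl(m_t(\xi-\xi_1)-m_t(\xi)\bigr)\widehat V(\xi_1)\widehat u(\xi+\zeta-\xi_1)\overline{\widehat u(\xi)}\,d\xi_1\,d\xi .
\]
The difference of symbols gains a factor $\mu/\nu$, and $V$ carries a factor $\mu^{-1/2}$.

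By \eqref{mt}, the whole integrand is thus a sum over $\mu\lesssim\nu$ of trilinear forms in $u_\mu^\pm,u_{\sim\nu}^\pm,u_{\sim\nu}^\pm$. The three frequencies add up to $\pm\zeta$, and the symbols $n_t$ satisfy
\[
|n_t|+|\partial_tn_t|\lesssim\nu^{-1+2\kappa}.
\]
Writing $n_t=n_0+\int_0^t\partial_{t'}n_{t'}\,dt'$ reduces matters to symbols independent of time, integrated over subintervals. We remove the shift by multiplying one high frequency factor by $e^{\pm i\zeta x}$. This changes its modulation by $O(\nu^\kappa)$, and so its $X^{0,a}$-norm by a factor $O(\nu^{\kappa/2})$. Now \eqref{tri} bounds the difference of the two integrals by
\[
\nu^{-1+5\kappa/2}\sum_{\mu\lesssim\nu}\mu^{-1/4}\nu^{3/8+4\eps}\,\mu^{1/4+\delta}\nu^{1/2+2\delta}\Delta\lesssim\nu^{-1/16}\Delta .
\]
This proves \eqref{cons}.

Taking $\zeta=0$, and $m$ equal to $\nu^{-1/2}$ times the symbol of $P_\nu^2$, we obtain \eqref{k2}. In $\mathcal FB(u_\nu,u)(\zeta)$, the terms of type $u\bar u$ have the form $\Gamma(u,u)$, so \eqref{cons} applies to them. The terms of type $uu$ and $\bar u\bar u$ have symbols bounded by a constant times
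\[
|K(\xi_1)\sgn\xi_1+K(\xi_2)\sgn\xi_2|+\omega(\zeta)K(\xi_1)K(\xi_2)\lesssim\nu^{\alpha/2-1},\qquad\xi_1+\xi_2=\zeta .
\]
They contribute $O(\nu^{-1/5}\Delta)$ by the Cauchy--Schwarz inequality. This proves \eqref{k1}.

\subsubsection*{Step 5: the difference of solutions}
By \eqref{k1}, the last term of $\Delta$ is $O(T^\vartheta\Delta)$. For the middle term write
\[
w_\lambda=\EE_T(w_\lambda(0),P_\lambda[G])+[z_\lambda].
\]
By \eqref{zbound}, Step 2 and \eqref{lin}, the term $[z_\lambda]$ and the parts of $P_\lambda[G]$ containing $f_\mu^\flat$ contribute $O(T^\vartheta\lambda^{1/4+\delta}\Delta)$ to $\norm{w_\lambda}_W$. We are left with the terms $P_\lambda B(f_\mu^\sharp,g_{\sim\lambda})$, for $O(\log2\lambda)$ values of $\mu$. Put
\[
I_\lambda=\int_0^T\norm{P_{\lesssim\lambda}w(t)}_{H^{-1/4}}\,dt .
\]

Suppose first that $f$ is $u$ or $u'$, and $g=w$. By \eqref{crit} and Bernstein's inequality, $\norm{\LL f_\mu}_{L^\infty L^\infty}\lesssim\mu$. Hence $\norm{f_\mu^\sharp}_{L^\infty L^\infty}\lesssim\mu^{1/2}$, and the term has $L^1_TL^2$-norm $O(\lambda^{1/4}I_\lambda)$.

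Suppose now that $f=w$, so that $f_\mu^\sharp=k_\mu*\LL w_\mu$. For any piece $F$ of $\LL w_\mu$,
\begin{equation}\label{piece}
\norm{P_\lambda B(k_\mu*F,g_{\sim\lambda})}_{L^1_TL^2}\lesssim\mu^{-1}\lambda^{1/4}\min\bigl(\norm F_{L^1L^\infty},T\norm F_{L^\infty L^\infty}\bigr).
\end{equation}
Fix a large constant $C_1$. We divide $\LL w_\mu$ into three pieces.

(a) The first consists of $1_{[0,T]}P_\mu[G]$ and the terms of $1_{[0,T]}P_\mu[Q]$ with $\nu\le C_1\lambda$. By \eqref{crit} its $L^1L^\infty$-norm is $O(\mu I_\lambda)$. So \eqref{piece} is $O(\lambda^{1/4}I_\lambda)$.

(b) The second consists of the cutoff term and the terms of $1_{[0,T]}P_\mu[Q]$ with $\nu>C_1\lambda$ and $\nu^\alpha\ge\mu$. By Bernstein's inequality and \eqref{far}, its $L^\infty L^\infty$-norm is $O(\mu\Delta)$. So \eqref{piece} is $O(T\lambda^{1/4}\Delta)$.

(c) The third consists of the terms $F=1_{[0,T]}P_\mu[B(u_\nu,u)]$ with $\nu>C_1\lambda$ and $\nu^\alpha<\mu$. Test $P_\lambda B(k_\mu*F,g_{\sim\lambda})$ against $h$ with $\norm h_a\le1$. All multipliers acting at frequency $\mu$ are convolutions with integrable kernels. The result is therefore an average over space-time translations, of total mass $O(\mu^{-1}\nu^{-1/2})$, of integrals of products of four functions. Two of them have frequency $\sim\nu$, and two have frequency $\sim\lambda$. We pair each function of the first kind with one of the second kind and use \eqref{bil1} with $\beta=1/4$. The $X^{0,-a}$-norm is then at most a constant times
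\[
\mu^{-1}\nu^{-1/2}\lambda^{1/2+6\eps}\nu^{1/2+2\delta}\lambda^{1/4+\delta}\Delta\lesssim\nu^{-\kappa/2}\lambda^{1/4+\delta}\Delta .
\]
This is summable over $\mu\le\nu$, and \eqref{lin} supplies a factor $T^\eps$.

Collecting the terms, we have
\[
\lambda^{-1/4-\delta}\norm{w_\lambda}_W\le C\norm{w(0)}_{H^{-1/4}}+C_AT^\vartheta\Delta+C_A\lambda^{-\delta}\log(2\lambda)I_\lambda .
\]
Now $\norm{P_{\lesssim\lambda}w(t)}_{H^{-1/4}}\lesssim\min(1,\lambda^\delta\rho(t))$, and
\[
\lambda^{-\delta}\log(2\lambda)\min(1,\lambda^\delta\rho)\lesssim\Psi(\rho)
\]
uniformly in $\lambda$. This proves \eqref{k3}. \qed

\subsection{Conclusion of the proof}
Let $u_0$ be smooth with $\norm{u_0}_{H^{-1/4}}\le R$. Sum \eqref{k2} over $\lambda$, and use \eqref{k3} with $u'=0$. We find that
\[
\mathcal A_T(u)\le A\quad\Longrightarrow\quad\mathcal A_T(u)\le CR+C_AT^\vartheta .
\]
For a smooth solution, $\mathcal A_T(u)$ is continuous in $T$ and has a limit at most $CR$ as $T\to0$. Hence $\mathcal A_T(u)\le CR+1$ for $T\le T(R)$, as long as the solution exists. By \eqref{k2}, the solution then stays bounded in $H^{-1/4+\eps/10}$. By Corollary \ref{cor}(a), it exists on all of $[0,T(R)]$.

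For two such solutions apply \eqref{k3} on $[0,t]$, after decreasing $T(R)$ so that the term $C_AT^\vartheta\Delta$ can be absorbed. This gives
\[
\rho(t)\lesssim\norm{w(0)}_{H^{-1/4}}+\int_0^t\Psi(\rho(t'))\,dt' .
\]
Since $\int_0^1d\rho/\Psi(\rho)=\infty$, Osgood's lemma \cite[Lemma 3.4]{BCD} shows that $\sup_t\rho(t)\to0$ as $\norm{w(0)}_{H^{-1/4}}\to0$, uniformly for data of norm at most $R$.

Let now a sequence of smooth data of norm at most $R$ converge in $H^{-1/4}$. Each dyadic piece of the solutions converges in $C([0,T];L^2)$. By \eqref{k2}, their high frequency tails are small in $H^{-1/4}$, uniformly in time and along the sequence. So the solutions converge in $C([0,T];H^{-1/4})$. The limit solves \eqref{eq} by \eqref{crit}. Interlacing two sequences shows that it depends only on the limit of the data, and a diagonal argument gives continuity. The proof of Theorem \ref{thm1} is complete.

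\section{Proof of Theorem \ref{thm3}}

We enlarge small examples by placing many copies far apart.

\begin{lemma}\label{copies}
Let $u$ be a smooth solution on $[0,T]$, let $n\in\mathbb N$, and put $\tilde u^\ell(t,x)=\sum_{j=1}^nu(t,x-j\ell e_1)$. For large $\ell$, the smooth solution $u^\ell$ with data $\tilde u^\ell(0)$ exists on $[0,T]$. As $\ell\to\infty$, we have $u^\ell-\tilde u^\ell\to0$ in $C([0,T];H^k)$ for every $k$.
\end{lemma}

\begin{proof}
The set $u([0,T])$ is compact in every $H^k$. So the cross terms in $B(\tilde u^\ell,\tilde u^\ell)$ tend to zero in $C([0,T];H^k)$. Since $B$ is bounded on $H^k$ for $k\ge2$, Gronwall's inequality finishes the proof.
\end{proof}

In the limit $\ell\to\infty$, this operation multiplies by $\sqrt n$ every Sobolev norm of a solution, or of the difference of two solutions.

\subsection{Norm inflation in 1d}
Take $u_0=N^{1/4}e^{iNx}\varphi(x)$, where $0\ne\widehat\varphi\in C_0^\infty((-1,1))$. Then $\norm{u_0}_{H^s}\sim N^{s+1/4}$, so the bounds of Section \ref{endpoint} hold uniformly in $N$. On a short interval $[0,T]$ we have
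\[
P_1B(u,u)=P_1G(u,u)+\sum_{\nu\ge32}P_1r_\nu(u)+P_1B(u^0,u^0).
\]
The frequencies $\lesssim1$ of $u$ vanish initially. By \eqref{crit} they are $O(T)$ in $L^2$, and so the first term is $O(T^2)$. The second term is $O(T^\vartheta)$ by \eqref{k1}. The third converges in $L^\infty_TL^2$, as $N\to\infty$, to the non-zero function $-\frac12P_1K^2\partial_x|\varphi|^2$.

Duhamel's formula now gives $\norm{P_1u(T)}_{L^2}\ge cT$ for all small $T$ and all $N\ge N(T)$. Apply Lemma \ref{copies} with $n\sim T^{-4}$. For $s<-1/4$ and $N$ large, the resulting solution has $H^s$-norm at most $T$ initially and at least $c'/T$ at time $T$. Let $T\to0$.

\subsection{Norm inflation in 2d}
Let $s<0$, and put $M=N^\theta$ with $\max(0,1+s)<\theta<1/(1-s)$. Take a real $\varphi\ne0$ with $\widehat\varphi$ smooth and supported in the unit ball, and let
\[
\eta_0=N\cos(Nx_1)\varphi(Mx),\qquad v_0=N^{-1/2}\nabla\bigl(\sin(Nx_1)\varphi(Mx)\bigr).
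\]
The $X^s$-norm of these data is $O(N^{1+s}/M)$, which tends to zero. For $U=(\eta,v)$ we use the norm
\[
\norm U=N^{-1/2}\norm\eta_*+\norm{\angles{D/N}^{1/2}v}_*,\qquad\norm f_*=\norm{\widehat f}_{L^1}+M\norm f_{L^2}.
\]
The nonlinearity of \eqref{wb} is a bounded quadratic map in this norm, uniformly in $N$. The linear group has diagonal entries $\cos t\omega$ and off-diagonal entries of sizes $|\xi|\,|\sin t\omega|/\omega$ and $\tanh|\xi|\,|\sin t\omega|/\omega$. It is therefore uniformly bounded for $t=\tau N^{-1/2}$ with $0\le\tau\le1$. On frequencies $\lesssim N$ it differs from the identity by $O(\tau)$.

Since $\norm{U(0)}\sim N^{1/2}$, Picard iteration gives, for small $\tau$, a solution with $\norm{U(t)-U(0)}\lesssim\tau N^{1/2}$. It is bounded in $L^\infty$ and hence smooth. Inserting this bound in Duhamel's formula, we find that on frequencies $|\xi|\le2M$,
\[
\eta(t)=-tK^2\nabla\cdot(\eta_0v_0)+O_{L^2}(\tau^2N/M).
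\]
On these frequencies $\eta_0v_0=\frac12N^{3/2}\varphi(Mx)^2e_1$. For a fixed small $\tau$ we conclude that $\norm{\eta(t)}_{H^s}\gtrsim NM^{s-1}\to\infty$. This completes the proof of part (i).

\subsection{Failure of uniform continuity in 2d}
Consider the envelope equation
\begin{equation}\label{env}
\partial_t\psi+ih^2q(D)\psi=i(\mathcal W|\psi|^2)\psi,\qquad
q(\xi)=\frac{\xi_2^2}4-\frac{\xi_1^2}8,\qquad\mathcal W=\frac{D_1^2}{|D|^3}.
\end{equation}
For $\psi\in H^k$ with $k\ge2$, the high frequency part of $\mathcal W|\psi|^2$ lies in $H^k$, and the low frequency part has an integrable Fourier transform. So the nonlinearity is locally Lipschitz and tame on $H^k$. For $h=0$ and Schwartz data, the solution is $\psi(0)\exp(it\mathcal W|\psi(0)|^2)$. By Gronwall's inequality, for small $h>0$ the solution is smooth on $[0,T]$, and it converges to the one for $h=0$ in $C([0,T];H^2)$ as $h\to0$.

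Fix such an $h$ and such a solution $\psi$. Put
\[
M=hN^{3/4},\qquad y=M(x-\omega'(N)te_1),\qquad\psi^N=\chi(|D|/N^{1/8})\psi,
\]
and define
\[
u_1=(2N^{1/2}M)^{1/2}e^{i(Nx_1-\omega(N)t)}\psi^N(t,y).
\]
In this subsection the subscripts $1,2,3$ on $u$ are labels and do not denote projections.

\begin{lemma}\label{approx}
For large $N$, the solution $u$ of \eqref{eq} with data $u_1(0)$ exists on $[0,T]$, and $u-u_1\to0$ in $L^\infty_TH^{1/8}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The Fourier support of $u_1$ lies in $|\xi-Ne_1|\le2N^{7/8}$. We have $\norm{u_1}_{L^2}\lesssim N^{-1/8}$ and $\norm{\widehat{Ku_1}}_{L^1}\lesssim N^{1/8}$. Introduce the mean flow
\[
u_2=iK\RR_1j,\qquad j=M|\psi^N(t,y)|^2 .
\]
Since $|\widehat j|\lesssim M^{-1}\angles{\xi/M}^{-k}$ for every $k$, we have $\norm{u_2}_{L^2}\lesssim N^{-3/8}$ and $\norm{\widehat{Ku_2}}_{L^1}\lesssim1$. Moreover $\eta_{u_2}=0$, and
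\[
e_1\cdot v_{u_2}=K^2\RR_1^2j=-(\mathcal W|\psi|^2)(t,y)+o(1)\quad\text{in }L^\infty .
\]

\emph{Frequencies near $\pm Ne_1$.} Taylor expansion of $\omega$ at $Ne_1$ and \eqref{env} give
\[
\LL u_1=i(\mathcal W|\psi|^2)(t,y)u_1+o(N^{-1/8})\quad\text{in }L^2 .
\]
Replacing the high frequency symbols in $B$ by their values at $\pm Ne_1$ causes a relative error $O(N^{-1/8})$, and yields $2B(u_1,u_2)=-i(e_1\cdot v_{u_2})u_1+o(N^{-1/8})$. So $\LL u_1-2B(u_1,u_2)=o(1)$ in $H^{1/8}$.

\emph{Low frequencies.} We have $\LL u_2=\partial_tu_2-K^2\partial_1j$. The low frequency part of $\eta_{u_1}v_{u_1}$ is $je_1$, up to a relative error $O(N^{-1/8})$. The terms $\partial_tu_2$ and $\omega(D)|v_{u_1}|^2$ carry the extra factors $K(\xi)(1+N^{-1/2}|\xi|)$ and $N^{-1/2}\omega(\xi)$, compared with $j$. Thus the Fourier transform of the difference between $\LL u_2$ and the low frequency part of $B(u_1,u_1)$ is
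\[
O\bigl((\angles\xi^{-1/2}+N^{-1/8})M^{-1}\angles{\xi/M}^{-10}\bigr).
\]
The $H^{1/8}$-norm of this difference is $O(M^{-3/8}+N^{-1/8}M^{1/8})=o(1)$.

\emph{Second harmonics.} The rest of $B(u_1,u_1)$ has the form $\sum_\pm e^{\pm2i\omega(N)t}F_\pm$. Here $F_\pm$ has frequencies within $O(N^{7/8})$ of $\mp2Ne_1$, and $\norm{F_\pm}_{L^2}\lesssim1$, $\norm{\partial_tF_\pm}_{L^2}\lesssim N^{1/4}$. On these frequencies $|\omega(\xi)\pm2\omega(N)|\gtrsim N^{1/2}$. Put
\[
u_3=\sum_\pm e^{\pm2i\omega(N)t}\bigl(i\omega(D)\pm2i\omega(N)\bigr)^{-1}F_\pm .
\]
Then $\norm{u_3}_{L^2}\lesssim N^{-1/2}$ and $\norm{\widehat{Ku_3}}_{L^1}\lesssim1$. Also, $\LL u_3$ equals the second harmonics up to $O(N^{-1/4})$ in $L^2$.

The remaining terms are $B(u_2,u_2)$ and $B(u_k,u_3)$ for $k=1,2,3$. They have frequencies $\lesssim N$. Placing $Ku_2$, respectively $Ku_k$, in $\mathcal FL^1$, we see that they are $O(N^{-3/8})$ in $L^2$. Hence $u_1+u_2+u_3$ satisfies the hypotheses of Corollary \ref{cor}(b). Since $u_2+u_3\to0$ in $H^{1/8}$, the lemma follows.
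\end{proof}

Fix a Schwartz function $\varphi\ne0$. Since $\int|\varphi|^2\,\mathcal W|\varphi|^2>0$, there is $t_0\in(0,T]$ with
\[
\varphi\,\bigl(e^{it_0\mathcal W|\varphi|^2}-1\bigr)\ne0 .
\]
Consider \eqref{env} with the data $k\varphi$ and $(k^2+1)^{1/2}\varphi$. For $h=0$ and $k$ large, the two solutions are at $L^2$-distance at least $ck$ at time $t_0$, with $c$ independent of $k$. The same is true for a small $h=h(k)>0$.

Let $u,u'$ be the corresponding solutions from Lemma \ref{approx}, and put $\epsilon_N=kh^{-1/2}N^{s-1/8}$. For large $N$,
\[
\norm{u(0)}_{H^s}+\norm{u'(0)}_{H^s}\lesssim\epsilon_N,\qquad
\norm{(u-u')(0)}_{H^s}\lesssim k^{-2}\epsilon_N,\qquad
\norm{(u-u')(t_0)}_{H^s}\gtrsim\epsilon_N,
\]
with constants independent of $k$. For the last bound we project onto frequencies $\sim N$. Since $s<1/8$, we have $\epsilon_N\to0$ as $N\to\infty$. Apply Lemma \ref{copies} with $\sqrt n\,\epsilon_N$ comparable to a small multiple of $R$, and let $k\to\infty$. This proves part (ii).

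\section{Proof of Theorem \ref{thm4}}

\subsection{The profile}
Let $t_*=e^{-\sigma_0}$, and introduce the variables
\[
t_*-t=e^{-\sigma},\qquad y=e^{2\sigma}x,\qquad\eta=e^{2\sigma}E(\sigma,y),\qquad v=e^\sigma V(\sigma,y).
\]
Put $\TT_\sigma=i\tanh(e^{2\sigma}D)$ and $\TT_\infty=i\sgn D$. System \eqref{wb} becomes
\begin{equation}\label{ss}
\left\{
\begin{aligned}
\partial_\sigma E&=-2E-2y\partial_yE-\partial_yV-\TT_\sigma(EV),\\
\partial_\sigma V&=-V-2y\partial_yV-\TT_\sigma(E+V^2/2).
\end{aligned}
\right.
\end{equation}
Define real functions $p,q$ by $q-ip=(y+i/2)^{-1}$, and set
\[
U_0=(E_0,V_0)=(-4p,-4q).
\]
These are the two limits in Theorem \ref{thm4}. The function $q-ip$ and its square have only positive frequencies, so $\TT_\infty$ multiplies them by $i$. Together with $p^2+q^2=2p$, this gives
\[
\TT_\infty(E_0V_0)=8(p^2-q^2),\qquad\TT_\infty(E_0+V_0^2/2)=8pq-4q .
\]
We also have $p'=-2pq$, $q'=p^2-q^2$, $yp=q/2$ and $yq=1-p/2$. Substituting these identities shows that $U_0$ is a stationary solution of \eqref{ss} with $\TT_\infty$ in place of $\TT_\sigma$. Note that $\norm{V_0}_{L^\infty}=4$ and $|\widehat E_0|+|\widehat V_0|\lesssim e^{-|\xi|/2}$.

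For $U=(E,V)$ put $|U|_r^2=\norm E_{\dot H^r}^2+\norm V_{\dot H^{r+1/2}}^2$. Let $\XX$ be the Hilbert space with norm
\[
\norm U^2=|U|_{-1/8}^2+|U|_2^2 .
\]
It embeds in $L^\infty\times L^\infty$, it contains $U_0$, and $C_0^\infty\times C_0^\infty$ is dense in it. Let $\mathcal N(U)=(EV,V^2/2)$. We use the product law
\[
\norm{fg}_{\dot H^{r_1+r_2-1/2}}\lesssim\norm f_{\dot H^{r_1}}\norm g_{\dot H^{r_2}}\qquad(|r_1|,|r_2|<1/2,\ r_1+r_2>0)
\]
from \cite[Corollary 2.55]{BCD}, together with the tame estimate. They show that $\mathcal N$ is a bounded quadratic map from $\XX$ into the space with norm $|\cdot|_{-1/4}+|\cdot|_2$, which embeds in $\XX$.

The perturbation $\Phi=U-U_0$ satisfies
\begin{equation}\label{pert}
\partial_\sigma\Phi=\Lambda\Phi+F(\sigma,\Phi),
\end{equation}
where $\Lambda=\Lambda_0+\Lambda_1$ and
\begin{align*}
\Lambda_0(E,V)&=(-2E-2y\partial_yE-\partial_yV,\ -V-2y\partial_yV-\TT_\infty E),\\
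\Lambda_1(E,V)&=-\TT_\infty(V_0E+E_0V,\ V_0V),\\
F(\sigma,\Phi)&=-\TT_\infty\mathcal N(\Phi)-(\TT_\sigma-\TT_\infty)\bigl(\mathcal N(U)+(0,E)\bigr).
\end{align*}
In the last line $U=(E,V)=U_0+\Phi$. The symbol of $\TT_\sigma-\TT_\infty$ is $O((e^{2\sigma}|\xi|)^{-\theta})$ for every $\theta\ge0$. Use $\theta=1/8$ for $\mathcal N(U)$ and $\theta=1/2$ for $(0,E)$. For $\sigma\ge0$ and $\norm\Phi,\norm{\Phi'}\le\varrho\le1$ we obtain
\begin{equation}\label{F}
\norm{F(\sigma,0)}\lesssim e^{-\sigma/4},\qquad
\norm{F(\sigma,\Phi)-F(\sigma,\Phi')}\lesssim(\varrho+e^{-\sigma/4})\norm{\Phi-\Phi'} .
\end{equation}

\subsection{The linearized operator}

\begin{lemma}\label{dich}
There are $\beta\in(0,1/4)$, $c>0$ and complementary bounded projections $\Pi_u,\Pi_s$ on $\XX$ that commute with $e^{\sigma\Lambda}$, such that $\Pi_u$ has finite rank and
\[
\norm{e^{\sigma\Lambda}\Pi_s}\lesssim e^{-(\beta+c)\sigma},\qquad
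\norm{e^{-\sigma\Lambda}\Pi_u}\lesssim e^{(\beta-c)\sigma}\qquad(\sigma\ge0).
\]
\end{lemma}

\begin{proof}
The operator $\Lambda_0$ generates the linear infinite depth flow, written in the new variables. That flow preserves each $|\cdot|_r$, so scaling gives
\[
|e^{\sigma\Lambda_0}\Phi|_r=e^{-(1+2r)\sigma}|\Phi|_r .
\]
The operator $\Lambda_1$ is bounded. For $\Phi=(E,V)$, let $\mathcal C\Phi\in(L^2)^4$ have the components
\[
|D|^{-1/8}(V_0E+E_0V),\quad|D|^{3/8}(V_0V),\quad[|D|^2,V_0]E+|D|^2(E_0V),\quad[|D|^{5/2},V_0]V .
\]
Since $\norm{V_0}_{L^\infty}=4$, on the domain of $\Lambda$ we have
\[
\angles{\Lambda\Phi,\Phi}\le-\tfrac34|\Phi|_{-1/8}^2-(5-4)|\Phi|_2^2+C\norm{\mathcal C\Phi}\norm\Phi
\le-\tfrac12\norm\Phi^2+C^2\norm{\mathcal C\Phi}^2 .
\]

The operator $\mathcal C$ is compact. Indeed, identify $\XX$ with $L^2\times L^2$ through the weighted Fourier transform. Then the entries of $\mathcal C$ have kernels bounded by a constant times
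\[
(1+|\xi|^{-1/8})\,e^{-|\xi-\xi'|/4}\,|\xi'|^{-3/8}.
\]
The part with $|\xi'|\le n$ is Hilbert--Schmidt, and the rest has norm $O(n^{-3/8})$.

Thus $\Lambda$ is a compact perturbation of $\Lambda-C^2\mathcal C^*\mathcal C$, which generates a semigroup of norm at most $e^{-\sigma/2}$. Compact perturbations do not change the essential growth bound \cite[Proposition IV.2.12]{EN}. Hence, by \cite[Theorem V.3.1]{EN}, for $\beta<1/2$ the spectrum of $\Lambda$ in $\re z\ge-\beta$ consists of finitely many eigenvalues of finite multiplicity, and the semigroup has growth bound less than $-\beta$ on the complementary spectral subspace.

Choose $\beta\in(0,1/4)$ so that no eigenvalue has real part $-\beta$, and let $\Pi_u$ be the spectral projection for these eigenvalues. It is a real operator, because they form a set that is symmetric under conjugation.
\end{proof}

\subsection{Construction of the solution}
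By density, there is a linear map $J:\Pi_u\XX\to C_0^\infty\times C_0^\infty$ with $\Pi_uJ=I$. There are also arbitrarily small $\Phi_*\in\XX$ with $U_0+\Phi_*\in C_0^\infty\times C_0^\infty$. Writing $F(\sigma')$ for $F(\sigma',\Phi(\sigma'))$, we solve
\begin{multline*}
\Phi(\sigma)=e^{(\sigma-\sigma_0)\Lambda}\Pi_s(\Phi_*+Jg)+\int_{\sigma_0}^\sigma e^{(\sigma-\sigma')\Lambda}\Pi_sF(\sigma')\,d\sigma'\\
-\int_\sigma^\infty e^{(\sigma-\sigma')\Lambda}\Pi_uF(\sigma')\,d\sigma',
\end{multline*}
where
\[
g=-\Pi_u\Phi_*-\int_{\sigma_0}^\infty e^{(\sigma_0-\sigma')\Lambda}\Pi_uF(\sigma')\,d\sigma' .
\]
Consider the continuous functions on $[\sigma_0,\infty)$ with $\sup_\sigma e^{\beta(\sigma-\sigma_0)}\norm{\Phi(\sigma)}\le\varrho$. By \eqref{F} and Lemma \ref{dich}, the right hand side has weighted norm $O(\norm{\Phi_*}+\varrho^2+e^{-\sigma_0/4})$ and Lipschitz constant $O(\varrho+e^{-\sigma_0/4})$ on this set. Choose $\varrho$ small, and then $\Phi_*$ small and $\sigma_0$ large. The map is then a contraction. Its fixed point is a mild solution of \eqref{pert} that tends to zero in $\XX$, and
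\[
U_0+\Phi(\sigma_0)=U_0+\Phi_*+Jg\in C_0^\infty\times C_0^\infty .
\]

In the original variables this is a solution of \eqref{wb} in $C([0,t_*);\XX)$ with smooth compactly supported data. Solutions in $C_t\XX$ are unique, since \eqref{wb} is a locally Lipschitz perturbation on $\XX$ of the linear infinite depth flow. The smooth solution with the same data also lies in $C_t\XX$, because $\partial_t\eta$ is the $x$-derivative of a function in $\bigcap_kH^k$. So the two agree as long as both exist. The $\XX$-norm controls the $L^\infty$-norm, and hence the smooth solution exists on all of $[0,t_*)$.

The convergence $\Phi(\sigma)\to0$ gives the two uniform limits in Theorem \ref{thm4}. Restricting to the frequencies $|\xi|\sim e^{2\sigma}$, we also get $\norm{\eta(t)}_{H^s}\gtrsim(t_*-t)^{-1-2s}$ for $t$ close to $t_*$. This tends to infinity when $s>-1/2$, and the proof is complete. \qed

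\end{document}
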